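\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jn}{\vee}
\newcommand{\eq}{\approx}
\newcommand{\m}{\mathbf}
\newcommand{\cls}{\mathsf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Aut}{\mathbf{Aut}}

\title{Short proofs for the equational theories of idempotent semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12K10, 16Y60, 03C05, 06F15}

\begin{document}

\begin{abstract}
Metcalfe and Santschi showed that a non-trivial class of idempotent semifields never has a finite equational basis. We deduce this from a single application of the pigeonhole principle. We also give short direct proofs of their two companion theorems: (i) such classes have continuum-many equational theories; and (ii) validity of equations in all idempotent semifields is co-NP-complete.
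\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An algebra $\tuple{S,\jn,\cdot,\e}$ is an \emph{idempotent semiring} when
\begin{enumerate}[label=(\roman*)]
\item $\jn$ is associative, commutative, and idempotent;
\item $\cdot$ is associative, with neutral element $\e$; and
\item $\cdot$ distributes over $\jn$ on both sides.
\end{enumerate}
It is an \emph{idempotent semifield} when, in addition, each element has a multiplicative inverse. Commutativity of multiplication is not assumed. We write $a\le b$ for $a\jn b=b$; by (iii), multiplication preserves this order. Forgetting the meet and the inverse of a lattice-ordered group ($\ell$-group) leaves an idempotent semifield, and all idempotent semifields arise in this way. The basic example is $\m{Z}:=\tuple{\Z,\max,+,0}$.

Terms and equations are formed from variables using $\jn$, $\cdot$, and $\e$, and $s\le t$ abbreviates the equation $s\jn t\eq t$. For a class $\cls{K}$ of algebras, the \emph{equational theory} $\Eq(\cls{K})$ consists of the equations that hold in every member of $\cls{K}$. A subset of $\Eq(\cls{K})$ is a \emph{basis} if all of its models satisfy $\Eq(\cls{K})$. The class is \emph{non-trivial} if some member has at least two elements.

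The three theorems below are due to Metcalfe and Santschi~\cite{MS}. Our contribution is to give simpler proofs, which use no result from that paper.

Section~\ref{s:basis} treats the finite basis problem. Aceto, \'Esik, and Ing\'olfsd\'ottir settled it for max-plus algebras~\cite{AEI1,AEI2}. Recently, Gao, Ren, and Zhou~\cite{GRZ} recovered the case of $\m{Z}$ using the equations $(x\jn y)^p\eq x^p\jn y^p$ for primes $p$; these do not hold in all idempotent semifields. The general result is:

\begin{thmA}
If a class of idempotent semifields is non-trivial, then its equational theory has no finite basis.
\end{thmA}

From~\cite{MS} we take the equations $x\le\e\jn x^p$ and the finite algebras that refute them. The difficulty is to show that these algebras satisfy any proposed finite basis once $p$ is large. In~\cite{MS}, equations are split into inequations of a special form and translated into quasiequations of monoids. The flat extension of the integers, the theory of torsion-free Abelian groups, and the compactness theorem then finish the argument. We replace all of this with Lemma~\ref{l:lift}, which lifts an assignment in the finite algebra to $\m{Z}\times\m{Z}$. It needs no normal form for terms and no description of the equations of $\m{Z}$, and it gives an explicit bound for $p$.

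Section~\ref{s:number} counts equational theories. The proof in~\cite{MS} starts from an uncountable family of varieties of $\ell$-groups due to Kopytov and Medvedev~\cite{KM}, and removes inverses from their equations by a recursive procedure. We instead separate continuum-many totally ordered groups by explicit inequations in two variables, obtaining:

\begin{thmB}
Exactly $2^{\aleph_0}$ sets of equations have the form $\Eq(\cls{K})$ for a class $\cls{K}$ of idempotent semifields.
\end{thmB}

Section~\ref{s:complexity} concerns complexity. In~\cite{MS}, the lower bound passes from distributive lattices through $\ell$-groups by eliminating meets and inverses, and the upper bound is quoted from Galatos and Metcalfe~\cite{GM}. We reduce directly from propositional satisfiability and prove the upper bound from Holland's embedding theorem, to get:

\begin{thmC}
It is a co-NP-complete problem to decide whether a given equation holds in every idempotent semifield.
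\end{thmC}

Section~\ref{s:related} explains how the proofs adapt when $\e$ is omitted or a zero is added.

\section{The finite basis problem}\label{s:basis}

We begin with two standard facts.

\begin{lemma}\label{l:basic}
Let $\m{S}$ be an idempotent semifield.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\m{S}$ satisfies $x\le\e\jn x^n$ for every $n\ge1$.
\item If $\m{S}$ has at least two elements, then $\m{Z}$ embeds into $\m{S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $a\in S$, put $w:=\e\jn a\jn\cdots\jn a^{n-1}$. Then $aw\le w\jn a^nw=(\e\jn a^n)w$. Now multiply by $w^{-1}$.

(b) Take $b\ne\e$. Put $a:=b^{-1}$ if $b<\e$, and $a:=b\jn\e$ otherwise. Then $a>\e$, so $k\mapsto a^k$ is strictly increasing and is an embedding.
\end{proof}

For a prime $p$, let $\m{F}_p$ be the following algebra on $(\Z/p\Z)\cup\{\top\}$. The constant $\e$ is the residue $0$, the product of two residues is their sum, and the join of a residue with itself is that residue. All other products and joins equal $\top$. This is the \emph{flat extension} of the cyclic group of order $p$, in the sense of~\cite{Jac}.

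Let $\m{I}$ be the algebra of intervals $[a,b]$ with integer endpoints $a\le b$, where
\[
[a,b]\jn[c,d]:=[\min(a,c),\max(b,d)],\qquad [a,b]\cdot[c,d]:=[a+c,b+d],
\]
and $\e:=[0,0]$. The map $[a,b]\mapsto\tuple{-a,b}$ embeds $\m{I}$ into $\m{Z}\times\m{Z}$, so $\m{I}$ satisfies every equation that holds in $\m{Z}$.

Collapsing part of a subalgebra of a power is a familiar way to obtain flat algebras (see, e.g.,~\cite{JRZ}). Here the collapse $\m{I}\to\m{F}_p$ respects joins only near $0$, so we first move the given residues close to $0$. This is done by Dirichlet's pigeonhole argument, as in the rectification principles of additive number theory~\cite{BLR}.

\begin{lemma}\label{l:lift}
Let $n\ge1$, and let $s\eq t$ be an equation that holds in $\m{Z}$ and has at most $n$ occurrences of variables. Then $s\eq t$ holds in $\m{F}_p$ for every prime $p>(2n)^n$.
\end{lemma}

\begin{proof}
Define $h\colon\m{I}\to\m{F}_p$ by $h([a,a]):=a\bmod p$, and $h([a,b]):=\top$ if $a<b$. This map preserves $\e$ and products. It also preserves joins of intervals contained in $(-p/2,p/2)$, since distinct integers in that range have distinct residues.

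Assign values in $\m{F}_p$ to the variables of $s\eq t$, and let $a_1,\dots,a_k$, where $k\le n$, be the assigned values other than $\top$. Cut $[0,p)^k$ into $(2n)^k<p$ half-open cubes of side $p/(2n)$. For two different $j\in\{0,\dots,p-1\}$, the points $\tuple{ja_1,\dots,ja_k}$, reduced modulo $p$, lie in the same cube. Subtracting gives a non-zero residue $\lambda$ and integers $b_i\equiv\lambda a_i$ with $|b_i|<p/(2n)$. Multiplication by $\lambda$, with $\top$ fixed, is an automorphism of $\m{F}_p$. So we may assume that $b_i\equiv a_i$ for each $i$.

Now lift the assignment along $h$ to $\m{I}$, replacing $a_i$ by $[b_i,b_i]$ and $\top$ by $[0,1]$. All these endpoints have absolute value less than $p/(2n)$. Each endpoint of the value of a subterm of $s$ or $t$ is a sum of at most $n$ of them, and hence lies in $(-p/2,p/2)$. By induction, $h$ therefore sends the value of each subterm in $\m{I}$ to its value in $\m{F}_p$. As $s$ and $t$ agree in $\m{I}$, they agree in $\m{F}_p$.
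\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cls{K}$ be a non-trivial class of idempotent semifields, and let $\Sigma\subseteq\Eq(\cls{K})$ be finite. By Lemma~\ref{l:basic}(b), $\Sigma$ holds in $\m{Z}$. By Lemma~\ref{l:lift}, it holds in $\m{F}_p$ for some prime $p$. The inequation $x\le\e\jn x^p$ belongs to $\Eq(\cls{K})$, by Lemma~\ref{l:basic}(a). But it fails in $\m{F}_p$ at the residue $x=1$, where $\e\jn x^p=0$ and $x\jn\e\jn x^p=\top$. So $\Sigma$ is not a basis.
\end{proof}

\section{Counting equational theories}\label{s:number}

For a real number $r>1$, equip $\Z\times\R$ with the lexicographic order and the group operation
\[
\tuple{i,a}\tuple{j,b}:=\tuple{i+j,\,a+r^ib}.
\]
Multiplication on either side preserves the order. Taking $\jn$ to be the maximum, we obtain a totally ordered idempotent semifield $\m{G}_r$.

Feil~\cite{Feil} built an uncountable chain of varieties of $\ell$-groups from ordered groups of this kind, detecting the parameter by laws that involve commutators. We show that it can be detected without inverses.

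\begin{lemma}\label{l:detect}
For integers $0<l<m<n$, the inequation
\begin{equation}\label{e:sep}
y^nxy^l\le y^{n+m}x\jn xy^{2l}
\end{equation}
fails in $\m{G}_r$ if and only if $m/l<r^i<n/l$ for some $i\in\Z$.
\end{lemma}

\begin{proof}
The order is total, so \eqref{e:sep} fails exactly when its left side exceeds both words on the right. After cancellation, this says that
\[
y^mx<xy^l<y^nx.
\]
Write $x=\tuple{i,a}$ and $y=\tuple{j,b}$. Comparing first coordinates gives $mj\le lj\le nj$, which forces $j=0$. For $j=0$, the displayed condition reads $mb<lr^ib<nb$. Since $m<n$, this holds if and only if $b>0$ and $m<lr^i<n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Given $1<r<r'$, choose positive integers $l,m,n$ with
\[
1<m/l<r<n/l<r'.
\]
The interval $(m/l,n/l)$ contains $r$ but no integer power of $r'$. By Lemma~\ref{l:detect}, \eqref{e:sep} fails in $\m{G}_r$ and holds in $\m{G}_{r'}$. Hence the semifields $\m{G}_r$ have pairwise different equational theories. There cannot be more than $2^{\aleph_0}$ theories, because the set of equations is countable.
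\end{proof}

\section{The complexity of deciding equations}\label{s:complexity}

For the lower bound, we use the NP-completeness of satisfiability for formulas in conjunctive normal form~\cite{Cook}. The encoding is the classical one for regular expressions without star~\cite{SM}; see~\cite{BHR} for related hardness results in other algebras. It only remains to observe that $\m{Z}$ detects a satisfying assignment.

\begin{lemma}\label{l:hard}
$\Eq(\cls{K})$ is co-NP-hard for every non-trivial class $\cls{K}$ of idempotent semifields.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be clauses in the literals $x_1,\bar x_1,\dots,x_n,\bar x_n$. We may assume that no clause contains a complementary pair. Regard the literals as $2n$ distinct variables, and put
\[
s:=(x_1\jn\bar x_1)\cdots(x_n\jn\bar x_n).
\]
Obtain $t_j$ from $s$ by deleting the literals that belong to $C_j$. Multiplying out $s$ gives one word for each truth assignment, namely the list of its true literals. Multiplying out $t_j$ gives the words of those assignments that falsify $C_j$.

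If the clauses are not simultaneously satisfiable, then $s\eq t_1\jn\cdots\jn t_m$ has the same words on both sides, so it holds in every idempotent semiring. Otherwise, take a satisfying assignment, and give its true literals the value $1$ and its false literals the value $0$ in $\m{Z}$. Then $s$ has value $n$, while each $t_j$ has value at most $n-1$. So the equation fails in $\m{Z}$, and hence in $\cls{K}$, by Lemma~\ref{l:basic}(b).
\end{proof}

For a totally ordered set $\Omega$, let $\Aut(\Omega)$ be the $\ell$-group of its order automorphisms, acting on the right and ordered pointwise. Holland's theorem~\cite{Hol} states that every $\ell$-group embeds into some $\Aut(\Omega)$. An equation that fails in an idempotent semifield therefore fails in some $\Aut(\Omega)$. Note also that a strictly increasing map from a finite subset of $\R$ to $\R$ extends, piecewise linearly, to a member of $\Aut(\R)$.

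The next lemma is a version of the diagram method of Holland and McCleary~\cite{HM}; compare~\cite{GM}.

\begin{lemma}\label{l:member}
The set of equations that fail in some idempotent semifield belongs to NP.
\end{lemma}

\begin{proof}
Suppose that $s\eq t$ has $N$ occurrences of subterms. A \emph{certificate} attaches two labels $u^-,u^+\in\{1,\dots,2N\}$ to each such occurrence $u$, subject to the following conditions:
\begin{enumerate}[label=(\roman*)]
\item if $u=\e$, then $u^-=u^+$;
\item if $u=vw$, then $u^-=v^-$, $v^+=w^-$, and $w^+=u^+$;
\item if $u=v\jn w$, then $u^-=v^-=w^-$ and $u^+=\max(v^+,w^+)$;
\item if $u,v$ are occurrences of one variable, then $u^-<v^-\iff u^+<v^+$;
\item $s^-=t^-$ and $s^+\ne t^+$.
\end{enumerate}
These conditions can be checked in polynomial time.

Suppose that $\alpha\varphi(s)\ne\alpha\varphi(t)$ for an assignment $\varphi$ in $\Aut(\Omega)$ and a point $\alpha\in\Omega$. Start with $s^-:=t^-:=\alpha$. Always put $u^+:=u^-\varphi(u)$, and pass input labels down to subterms as prescribed by (ii) and (iii). Then (i)--(v) hold in $\Omega$. At most $2N$ points are used, and numbering them in increasing order gives a certificate.

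Conversely, suppose that a certificate is given. By (iv), the pairs $\tuple{u^-,u^+}$ attached to the occurrences of a variable $x$ form a strictly increasing finite map. Extend it to $\varphi(x)\in\Aut(\R)$. Induction using (i)--(iii) gives $u^-\varphi(u)=u^+$ for all $u$. Hence $\varphi(s)\ne\varphi(t)$, by (v).
\end{proof}

\begin{proof}[Proof of Theorem C]
Combine Lemmas~\ref{l:hard} and~\ref{l:member}.
\end{proof}

The applications to right orders in~\cite{MS} need hardness for inequations with no nested joins. This refinement is not required for Theorem~C, but it too has a direct proof. As in the meet-splitting argument of~\cite{MS}, a fresh variable encodes a disjunction.

\begin{proposition}
Theorem C remains true for inequations $s\le t_1\jn\cdots\jn t_k$ in which $s,t_1,\dots,t_k$ are words.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:member}, only hardness needs proof. Given triples $\tuple{a,b,c}$ of distinct elements of $\{1,\dots,n\}$, it is NP-complete to decide whether some total order puts $b$ between $a$ and $c$ for every given triple~\cite{Opa}. Now $r_b$ lies strictly between $r_a$ and $r_c$ exactly when it is greater than one of them and smaller than one of them. As ties can be broken arbitrarily, it is NP-hard to decide whether a list of conditions of the form
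\[
r_a<r_b\quad\text{or}\quad r_c<r_d
\]
has a solution $r_1,\dots,r_n$ in some totally ordered set, or equivalently in $\R$.

Given $m$ such conditions, put $s:=x_1\cdots x_ny_1z_1\cdots y_mz_m$. Let $u_i$ and $v_j$ be the prefixes of $s$ ending with $x_i$ and $y_j$, respectively. If the $j$th condition has indices $a,b,c,d$, attach to it the three requirements
\[
v_j<u_b,\qquad u_c<v_jz_j,\qquad u_az_j<u_d.
\]
Each has the form $w<w'$, where $w'$ is a prefix of $s$. Replacing this prefix by $w$ gives a word $t$ such that $\alpha t<\alpha s\iff\alpha w<\alpha w'$, for any assignment in $\Aut(\Omega)$ and any $\alpha\in\Omega$. Let $t_1,\dots,t_{3m}$ be the resulting words. By Holland's theorem, $s\le t_1\jn\cdots\jn t_{3m}$ fails in some idempotent semifield if and only if all the requirements hold at one point $\alpha$, under some assignment in some $\Aut(\Omega)$.

If they do, then $r_i:=\alpha u_i$ defines a solution, because $r_b\le r_a$ implies
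\[
r_c<\alpha v_jz_j<r_bz_j\le r_az_j<r_d.
\]
Conversely, take a solution in $\R$. For the $j$th condition, choose $q_j<r_b$, with $r_a<q_j$ if $r_a<r_b$. There is $z_j\in\Aut(\R)$ with $r_c<q_jz_j$ and $r_az_j<r_d$. Indeed, if $r_a<q_j$, send $r_a$ far down and $q_j$ far up. Otherwise $q_j<r_a$ and $r_c<r_d$, and both points can be sent into $(r_c,r_d)$. Finally, working from left to right, choose translations $x_i$ and $y_j$ so that $0u_i=r_i$ and $0v_j=q_j$. All the requirements then hold at $0$.
\end{proof}

\section{Related signatures}\label{s:related}

The three theorems are extended in~\cite{MS} to two other customary signatures. The proofs above cover these as well.

Suppose first that $\e$ is omitted. In the proof of Theorem~A, use $x^2\le x\jn x^{p+1}$. This holds in all idempotent semifields and fails in $\m{F}_p$ at $x=1$. The other two proofs are unchanged, since $\e$ occurs neither in \eqref{e:sep} nor in the equations of Lemma~\ref{l:hard}.

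Next, let $\m{S}_0$ arise from an algebra $\m{S}$ by adjoining a constant $0$ that is neutral for joins and absorbing for products. Consider the classes $\{\m{S}_0\mid\m{S}\in\cls{K}\}$, where $\cls{K}$ is a class of idempotent semifields. For a term $u$ and a set $X$ of variables, substitute $0$ for the members of $X$ and simplify. The result $u_X$ is either $0$ or a term without $0$. Thus $\m{S}_0$ satisfies $s\eq t$ if and only if, for every $X$, either $s_X$ and $t_X$ are both $0$, or neither is $0$ and $\m{S}$ satisfies $s_X\eq t_X$.

It follows that Lemma~\ref{l:lift} holds for $\m{Z}_0$ and $(\m{F}_p)_0$, and that adjoining $0$ does not affect the validity of $x\le\e\jn x^p$ or of \eqref{e:sep}. This gives Theorem~A, for non-trivial $\cls{K}$, and Theorem~B. For Theorem~C, the reduction in Lemma~\ref{l:hard} still applies. A failure is certified by a set $X$ for which exactly one of $s_X,t_X$ is $0$, or by a set $X$ together with a certificate for the failure of $s_X\eq t_X$.

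\end{document}
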